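# Optimal network generation of genuinely correlative Gaussian states: minimum cuts and balanced beam splitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum network builds a large correlated state by applying local gates to independent sources. Bai and Du found the largest genuine Gaussian quantum correlation (GGQC) obtainable when pure Gaussian sources are joined along a tree. We find it for every topology and for pure or mixed sources: it is a minimum cut, attained by explicit gates. On trees we compute the output of arbitrary two-mode Gaussian gates exactly, and we classify the gates that are optimal for all sources at once. The balanced beam splitter is the only passive one, so the nodes need neither squeezing nor knowledge of the sources. It is also optimal for every Rényi entanglement entropy of pure Gaussian sources, and for the mutual information of non-Gaussian sources. On a ring of identical two-mode squeezed vacua, by contrast, the nodes need exactly as much squeezing as the sources.

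## I. Introduction

States that are correlated across every bipartition are a basic resource for multiparty quantum protocols. They are hard to prepare in one piece. A natural alternative is to distribute small states from independent sources and let each node couple the systems it receives. One then wants to know how much correlation the final state can have, and what the nodes must do to reach it.

Halder *et al.* [1] studied this question for qubits, using the generalized geometric measure (GGM). They argued that the best output value is the smallest source value. Their proof assumes that single-qubit bipartitions determine the GGM, and the general case is supported numerically. For continuous variables, Kim, Onoe and Marino [2] showed that a ring of parametric amplifiers produces genuine entanglement at any size.

The closest work is that of Bai and Du [3]. They introduced a GGQC measure $\mathcal{GM}$ and showed that its largest output value is $\min_l\mathcal{GM}(|\phi_l\rangle)$ for pure Gaussian sources $|\phi_l\rangle$. Their argument attaches one independent source at a time, so it covers trees. The gates they propose are active and are tuned to the sources. They ask whether some optimal choices are better than others.

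In this paper we remove the restrictions on purity and topology, and we answer that question for the gates.

The setting is as follows. There are $s$ independent sources $\rho_l$ on disjoint sets of modes $X_l$, with $|X_l|\ge2$. Put $\rho=\bigotimes_l\rho_l$ and $X=\bigcup_lX_l$. A *network* prescribes a finite sequence of pairs of distinct modes $(a_j,b_j)$, and a mode may occur in several pairs. A two-mode Gaussian unitary $U_j$, called a gate, acts on each pair in turn. The output is denoted by $\Phi(\rho)$. The network is a *tree* if the multigraph with the sources as vertices and the pairs as edges is a tree. We obtain four main results.

1. For any network and any Gaussian sources, the largest GGQC is a minimum cut (Theorem 4.1).
2. On a tree, each gate contributes only two bipartitions that matter. This gives a closed formula for the output and a necessary and sufficient condition for optimality (Theorem 4.2).
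3. A gate is optimal for all sources exactly when $4|t(1-t)|\ge1$, where $t$ is its generalized transmissivity (Theorem 4.3).
4. Fixed gates are also optimal on trees for the standard entanglement measures, and for non-Gaussian sources (Theorem 4.4).

Several ingredients have known origins. Cut bounds are standard for tensor networks [4]. Our basic determinant inequality is a matrix analogue of the conditional entropy power inequality [5–7]. Integral representations of Gaussian Rényi entropies of order at most two appear in [8, 9]. The proof of Theorem 4.4(c) draws on the fact that a Gaussian gate stays proportional to a unitary when an input and an output are exchanged [10, 11]. Balanced beam splitters are known to be optimal for a different task, the conversion of single-mode nonclassicality into bipartite entanglement [12].

Section II fixes notation and Section III describes the measures. Section IV states the results and applies them to chains, stars and rings. Section V concludes. All proofs are in the Appendix.

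## II. Background on Gaussian systems

We use the standard formalism [13]. Mode $a$ has quadratures with $[\hat Q_a,\hat P_a]=i$, and

$$\Omega=\bigoplus\omega,\qquad \omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The covariance matrix (CM) $\Gamma$ is normalized so that the vacuum has $\Gamma=I$. It satisfies $\Gamma>0$ and $\Gamma+i\Omega\ge0$. For $\alpha\subseteq X$, we write $\bar\alpha$ for the complement and $\Gamma_\alpha$ for the principal submatrix on the modes in $\alpha$. An empty determinant equals 1.

A pure Gaussian state has $\det\Gamma=1$, $\Gamma^{-1}=\Omega^T\Gamma\Omega$ and $\det\Gamma_\alpha=\det\Gamma_{\bar\alpha}$.

A gate acts by $\Gamma\mapsto S\Gamma S^T$, where

$$S=\begin{pmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{pmatrix}\in\mathrm{Sp}(4,\mathbb R)$$

is extended by the identity on the other modes. Every $2\times2$ matrix $K$ satisfies $K\omega K^T=(\det K)\omega$. Hence $S\Omega S^T=S^T\Omega S=\Omega$ gives

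$$\det S_{11}=\det S_{22}=:t,\qquad \det S_{12}=\det S_{21}=1-t.\tag{1}$$

For a passive gate, $t\in[0,1]$ is the transmissivity. The balanced beam splitter has $S_{11}=S_{12}=-S_{21}=S_{22}=I/\sqrt2$. The two-mode squeezer of gain $t\geq1$ has $S_{11}=S_{22}=\sqrt t\,I$ and $S_{12}=S_{21}=\sqrt{t-1}\,Z$, where $Z=\mathrm{diag}(1,-1)$.

The Rényi entropy is $H_p(\rho)=(1-p)^{-1}\ln\mathrm{tr}\rho^p$. For a Gaussian state with symplectic eigenvalues $\nu_k\ge1$,

$$H_p=\sum_k\frac{\ln F_p(\nu_k)}{p-1},\qquad F_p(\nu)=\Big(\frac{\nu+1}2\Big)^p-\Big(\frac{\nu-1}2\Big)^p.\tag{2}$$

The von Neumann entropy $H=H_1$ and the min-entropy $H_\infty$ are the limits of (2).

For Theorem 4.4(b) we need the following case of the conditional entropy power inequality of De Palma and Trevisan [6, Theorem 6]. Suppose that modes $a,b$ have finite mean energy, a system $M$ has finite entropy, and $I(a:b|M)=0$. Then the first output $a'$ of a balanced beam splitter satisfies

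$$e^{H(a'|M)}\ge\tfrac12e^{H(a|M)}+\tfrac12e^{H(b|M)}.\tag{3}$$

## III. Measures of genuine correlation

For a Gaussian state $\rho$, the bipartite measure of [14] and the GGQC measure of [3] are

$$\mathcal M_\rho(\alpha)=1-\frac{\det\Gamma}{\det\Gamma_\alpha\det\Gamma_{\bar\alpha}},\qquad \mathcal{GM}(\rho)=\min_\alpha\mathcal M_\rho(\alpha).$$

Such minima run over *cuts*, meaning nonempty proper subsets of the modes. Our formulas are simpler on a different scale.

**Definition 1.** For a Gaussian state, put

$$q_\rho(\alpha)=\Big(\frac{\det\Gamma_\alpha\det\Gamma_{\bar\alpha}}{\det\Gamma}\Big)^{1/4},\qquad g(\rho)=\min_\alpha q_\rho(\alpha).$$

Then $\mathcal M=1-q^{-4}$ and $\mathcal{GM}=1-g^{-4}$, so maximizing $g$ is the same as maximizing $\mathcal{GM}$. The number $2\ln q$ is the Shannon mutual information of the Wigner function [15]. This fact and the definition give the following properties.

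(P1) $q(\alpha)=q(\bar\alpha)\ge1$ and $q(\emptyset)=1$.

(P2) $q_{\rho_1\otimes\rho_2}(\alpha)=q_{\rho_1}(\alpha\cap X_1)\,q_{\rho_2}(\alpha\cap X_2)$.

(P3) A gate acting inside $\alpha$ or inside $\bar\alpha$ does not change $q(\alpha)$.

(P4) Discarding modes cannot increase $q$.

(P5) For a pure state, $q(\alpha)=\sqrt{\det\Gamma_\alpha}$, the product of the symplectic eigenvalues of $\Gamma_\alpha$.

For example, a two-mode squeezed vacuum with one-mode CMs $\gamma I$ has $g=\gamma$. The symmetric three-mode state made in a tritter with squeezing $r$ has $g=\frac13\sqrt{5+4\cosh4r}$ [3].

We also use measures that apply beyond Gaussian states. For a pure state, let

$$\mathcal E_p(\rho)=\min_\alpha H_p(\rho_\alpha),\qquad 0<p\le\infty .$$

Here $\mathcal E_{1/2}$ is the smallest logarithmic negativity and $\mathcal E_1$ is the genuine entanglement entropy used in [2]. The GGM [16] is $1-e^{-\mathcal E_\infty}$. For any state, let

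$$\mathcal I(\rho)=\min_\alpha I(\alpha:\bar\alpha),$$

where $I$ is the quantum mutual information. On mixed states, $\mathcal{GM}$ and $\mathcal I$ measure total correlation rather than entanglement.

## IV. Generation of multimode states with maximal GGQC

A set $\alpha$ *splits* a pair if it contains exactly one of its two modes. Let $\mathcal C$ be the family of cuts that split no pair $(a_j,b_j)$. It is nonempty whenever there are at least two nodes and all gates act inside nodes. If, moreover, the pairs connect all modes of each node, then $\mathcal C$ consists of the bipartitions of the nodes.

**Theorem 4.1.** *Take any network with $\mathcal C\neq\emptyset$ and any Gaussian sources, pure or mixed. Then*

$$\max_{\{U_j\}}\mathcal{GM}(\Phi(\rho))=\mu:=\min_{\alpha\in\mathcal C}\Big\{1-\prod_{l=1}^s\big[1-\mathcal M_{\rho_l}(\alpha\cap X_l)\big]\Big\}.\tag{4}$$

*Let $\delta_a$ be the diagonal entry of the input CM belonging to $\hat P_a$. The maximum is attained by*

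$$U_j=\exp(i\lambda_j\hat Q_{a_j}\hat Q_{b_j})\quad\text{for any}\quad\lambda_j\ge\sqrt{\frac{\delta_{a_j}\delta_{b_j}}{1-\mu}}.\tag{5}$$

Three comments are in order.

(i) On the scale $\ln q$, formula (4) is a minimum cut, in which each source contributes its own correlation across the cut. On a tree it reduces to $\min_l\mathcal{GM}(\rho_l)$, as Theorems 4.2 and 4.3 show. For pure sources, this special case is the main theorem of [3].

(ii) With cycles, several sources can cross every cut in $\mathcal C$. The output can then be more correlated than each of the sources (Proposition 4.5).

(iii) The strength in (5) depends only on the target value and two local variances. It has no further dependence on the size of the network.

We call gates attaining (4) *optimal*. On trees they can all be identified. For a mode $a$, let $V_a=\Gamma_{\{a\}}$, and let $W_a$ be the inverse of the corresponding $2\times2$ block of $\Gamma^{-1}$. Thus $W_a$ is the Schur complement of $\Gamma_{X\setminus\{a\}}$ in $\Gamma$. For a gate $S$ on $(a,b)$, evaluate these matrices just before the gate and define $u,v>0$ by

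$$\begin{aligned}
u^4&=\frac{\det(S_{11}W_aS_{11}^T+S_{12}V_bS_{12}^T)\,\det(S_{21}V_aS_{21}^T+S_{22}W_bS_{22}^T)}{\det W_a\det W_b},\\
v^4&=\frac{\det(S_{11}V_aS_{11}^T+S_{12}W_bS_{12}^T)\,\det(S_{21}W_aS_{21}^T+S_{22}V_bS_{22}^T)}{\det W_a\det W_b}.
\end{aligned}\tag{6}$$

**Theorem 4.2.** *Take a tree with Gaussian sources, pure or mixed, and put $m=\min_lg(\rho_l)$. For arbitrary gates,*

$$g(\Phi(\rho))=\min\{m,u_1,v_1,\dots,u_{s-1},v_{s-1}\}.\tag{7}$$

*The gates are optimal if and only if $\min\{u_j,v_j\}\ge m$ for every $j$.*

Once the source values are known, (7) replaces a minimum over $2^{|X|-1}-1$ bipartitions by $2(s-1)$ explicit numbers.

For pure states, $W_a=V_a/\det V_a$. In local coordinates with $V_a=\gamma_aI$ and $V_b=\gamma_bI$, and with $\kappa=\gamma_a\gamma_b$, formula (6) becomes

$$u^2=\det(S_{11}S_{11}^T+\kappa S_{12}S_{12}^T),\qquad v^2=\det(\kappa S_{11}S_{11}^T+S_{12}S_{12}^T).\tag{8}$$

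Substituting the six normal forms of [3] gives Table I.

**Table I.** Exact conditions for pure sources. Type I is the two-mode squeezer and Type VI is the beam splitter.

| Type | $S_{11}$ | $S_{12}$ | $\min\{u,v\}\ge m$ if and only if |
|---|---|---|---|
| I | $\sqrt{1+\lambda^2}\,I$ | $\lambda Z$ | $\lambda^2\ge(m-1)/(\kappa+1)$ |
| II | $\sqrt{\lambda^2-1}\,Z$ | $\lambda I$ | $\lambda^2\ge(m+\kappa)/(\kappa+1)$ |
| III | $I$ | $\mathrm{diag}(\lambda,0)$ | $\lambda^2\ge(m^2-1)/\kappa$ |
| IV | $\mathrm{diag}(\lambda,0)$ | $I$ | $\lambda^2\ge(m^2-1)/\kappa$ |
| V | $0$ | $I$ | $m=1$ |
| VI | $\sqrt{1-\lambda^2}\,I$ | $\lambda I$ | $(\kappa-1)\min\{\lambda^2,1-\lambda^2\}\ge m-1$ |

The first row both sharpens and corrects the Type I entry of the table in [3]. For two identical two-mode squeezed vacua, that entry reads $\lambda^2\ge(\sqrt\gamma-1)/2$, whereas the exact condition is $\lambda^2\ge(\gamma-1)/(\gamma^2+1)$. As $\gamma\to\infty$, the former threshold diverges and the latter tends to zero. For weak sources the former is not sufficient: $\gamma=1.44$ and $\lambda^2=0.1$ satisfy it, but give $u=1.30736<\gamma$.

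A node may not know its sources. We call a gate *universal* if it yields $g=\min\{g(\rho_1),g(\rho_2)\}$ whenever it joins two Gaussian sources $\rho_1,\rho_2$. Universal gates are optimal on every tree.

**Theorem 4.3.** *For a gate with parameter $t$, let $T$ and $\tau$ be the larger and the smaller of $|t|$ and $|1-t|$. Over all pairs of Gaussian sources with $\min\{g(\rho_1),g(\rho_2)\}=m$,*

$$\inf g(\Phi(\rho_1\otimes\rho_2))=\min\{m,\;T+\tau m^2\}.\tag{9}$$

*The gate is universal if and only if $4|t(1-t)|\ge1$, that is,*

$$t=\frac12,\qquad t\ge\frac{1+\sqrt2}2,\qquad\text{or}\qquad t\le\frac{1-\sqrt2}2 .$$

*In particular, up to phase shifts, the balanced beam splitter is the only universal passive gate.*

Thus the optimal choices are far from equivalent. One of them adds no energy and needs no tuning. Among two-mode squeezers, the weakest universal one has $t=(1+\sqrt2)/2$, about 3.83 dB, however strong the sources are.

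Fixed gates are optimal for other measures as well.

**Theorem 4.4.** *Consider a tree.*

*(a) If the sources are pure and Gaussian, balanced beam splitters give*
$$\mathcal E_p(\Phi(\rho))=\min_l\mathcal E_p(\rho_l)\quad\text{simultaneously for all }0<p\le\infty.$$

*(b) If the sources are arbitrary states of finite mean energy, balanced beam splitters give*
$$\mathcal I(\Phi(\rho))=\min_l\mathcal I(\rho_l).$$

*(c) If the sources are arbitrary pure states, two-mode squeezers of gain $t\ge(1+\sqrt5)/2$ give*
$$\mathcal E_\infty(\Phi(\rho))=\min_l\mathcal E_\infty(\rho_l).$$

*In each case, no unitaries on the same pairs, Gaussian or not, give a larger value.*

Part (c) proves the bosonic counterpart of the GGM rule proposed in [1], with no assumption about which bipartition is the weakest.

**Chains and stars.** Take three identical tritter states with $g=\gamma$, in local coordinates where each one-mode CM is $\gamma I$. In a chain, the two gates act on disjoint pairs, so $m=\gamma$ and $\kappa=\gamma^2$. For $\gamma>1$, Table I shows that beam splitters are optimal exactly when

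$$\frac1{\gamma+1}\le t\le\frac{\gamma}{\gamma+1}.$$

Squeezers are optimal exactly when $\lambda^2\ge(\gamma-1)/(\gamma^2+1)$. The value $(\gamma-1)/2$ used for this example in [3] is larger by the factor $(\gamma^2+1)/2$. The same gates remain optimal in a star, because the first gate leaves $\kappa\ge\gamma^2$ for the second.

An open chain of two-mode squeezed vacua joined by balanced beam splitters is the dual-rail wire of [17, 18]. By Theorem 4.4(a), at any length, its GGM, genuine entanglement entropy and smallest logarithmic negativity equal those of its weakest pair.

**Rings.** A single cycle changes both the optimum and its cost. We measure the strength of a gate by $\frac14\mathrm{tr}(SS^T)$. This equals 1 for a passive gate and $2t-1$ for a two-mode squeezer.

**Proposition 4.5.** *Join $s\ge3$ two-mode squeezed vacua with one-mode CMs $\gamma I$ into a ring, using $s$ disjoint pairs. Then:*

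*(a) The maximal GGQC is $1-\gamma^{-8}$, whereas each source has $1-\gamma^{-4}$.*

*(b) Every gate in an optimal family satisfies $\frac14\mathrm{tr}(SS^T)\ge\gamma$.*

*(c) Two-mode squeezers with $2t-1=\gamma$ are optimal.*

The squeezers in (c) are precisely those that prepare the sources from vacuum. So in the ring architecture of [2], equal squeezing in the two stages is the cheapest way to reach maximal GGQC.

## V. Conclusion

The largest GGQC that a network can generate from Gaussian sources is a minimum cut, for any topology and any source noise. On trees, the output of arbitrary gates has a closed form, and balanced beam splitters are always optimal. They remain optimal for all Rényi entanglement entropies of pure Gaussian sources and for the mutual information of general finite-energy sources. A cycle can raise the optimum, but on the ring this requires active gates as strong as the sources.

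Two quantitative questions remain. We have not determined the least gate strength for a general network with cycles, where (5) is only sufficient. We also do not know the least gain for which Theorem 4.4(c) holds.

## Appendix: Proofs of the results

In a tree, each gate joins two different connected components formed by the earlier gates, and these components are in a product state. Statements about trees therefore follow by induction from the case of two sources.

For that case we use the following notation. The input is $\rho=\rho_1\otimes\rho_2$, the gate acts on $a\in X_1$ and $b\in X_2$, and the output is $\sigma$. Up to complementation, a cut that splits the pair has the form

$$\alpha=A\cup\{a\}\cup C,\qquad\bar\alpha=B\cup\{b\}\cup D,$$

where $X_1=A\sqcup\{a\}\sqcup B$ and $X_2=C\sqcup\{b\}\sqcup D$. Any of $A,B,C,D$ may be empty. We put

$$\alpha^*=A\cup\{b\}\cup C .$$

**Proposition 1.** *Let $G=G_1\oplus G_2$ be a positive definite Hermitian matrix on the modes $X_1\cup X_2$, and let $G'=SGS^T$. Then*

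$$\sqrt{\det G'_\alpha}\ge|t|\sqrt{\det G_\alpha}+|1-t|\sqrt{\det G_{\alpha^*}}.\tag{10}$$

*Consequently, for Gaussian states,*

$$q_\sigma(\alpha)\ge|t|\,q_\rho(\alpha)+|1-t|\,q_\rho(\alpha^*).\tag{11}$$

*Here $X_1$ or $X_2$ is allowed to be a single mode.*

**Proof.** The gate does not change the block $G_A\oplus G_C$. In $G'_\alpha$, the row of blocks belonging to $a$ is

$$\big(S_{11}G_{aA},\;\;S_{11}G_aS_{11}^T+S_{12}G_bS_{12}^T,\;\;S_{12}G_{bC}\big).$$

Write $G_{a|A}=G_a-G_{aA}G_A^{-1}G_{Aa}>0$, and define $G_{b|C}$ likewise. Taking a Schur complement gives

$$\det G'_\alpha=\det G_A\,\det G_C\,\det\big(S_{11}G_{a|A}S_{11}^T+S_{12}G_{b|C}S_{12}^T\big).\tag{12}$$

For positive semidefinite $2\times2$ matrices, Minkowski's inequality [19] states that $\sqrt{\det(K+L)}\ge\sqrt{\det K}+\sqrt{\det L}$. Apply it to (12), and use (1) together with

$$\det G_\alpha=\det G_A\det G_C\det G_{a|A},\qquad\det G_{\alpha^*}=\det G_A\det G_C\det G_{b|C}.$$

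This proves (10). The same argument with $S_{22}$ and $S_{21}$ gives

$$\sqrt{\det G'_{\bar\alpha}}\ge|t|\sqrt{\det G_{\bar\alpha}}+|1-t|\sqrt{\det G_{\overline{\alpha^*}}}.$$

Multiplying the two bounds and using the Cauchy–Schwarz inequality, we get

$$(\det G'_\alpha\det G'_{\bar\alpha})^{1/4}\ge|t|(\det G_\alpha\det G_{\bar\alpha})^{1/4}+|1-t|(\det G_{\alpha^*}\det G_{\overline{\alpha^*}})^{1/4}.$$

Take $G=\Gamma$ and divide by $(\det G')^{1/4}=(\det G)^{1/4}$ to obtain (11). ∎

Next, let $f_\rho(\alpha)$ denote $\ln q_\rho(\alpha)$, or $I(\alpha:\bar\alpha)$, or, for pure states, $H_p(\rho_\alpha)$. Each of these is nonnegative, symmetric under complementation, zero on $\emptyset$, and additive over independent sources. Each is unchanged by a gate that the cut does not split. For the last two, the gate may be any unitary. Let $e_l$ be the minimum of $f_{\rho_l}$ over the cuts of $X_l$.

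**Proposition 2.** *The minimum of $f_\sigma$ over the cuts that do not split $(a,b)$ is $\min\{e_1,e_2\}$. This is also the minimum over all cuts if every splitting cut satisfies*

$$f_\sigma(\alpha)\ge\tfrac12\big[f_\rho(\alpha)+f_\rho(\alpha^*)\big].\tag{13}$$

**Proof.** A cut that does not split the pair is neither $X_1$ nor $X_2$. It therefore divides at least one source, so $f_\sigma=f_\rho\ge\min\{e_1,e_2\}$ on it. For equality, take a minimizing cut of the weaker source, and choose the side that does not contain its gated mode.

For a splitting cut, the right side of (13) equals

$$\tfrac12\big[f_{\rho_1}(A)+f_{\rho_1}(A\cup\{a\})+f_{\rho_2}(C)+f_{\rho_2}(C\cup\{b\})\big].$$

Since $|X_1|\ge2$, at least one of $A$ and $A\cup\{a\}$ is a cut of $X_1$. The same holds in $X_2$. The expression is thus at least $(e_1+e_2)/2$. ∎

### Proof of Theorem 4.1

Write $\sigma=\Phi(\rho)$. By (P2) and (P3), the minimum of $\mathcal M_\sigma$ over $\mathcal C$ equals $\mu$ for every choice of gates. Hence $\mathcal{GM}(\sigma)\le\mu$. It remains to show that the gates (5) give $\mathcal M_\sigma(\alpha)\ge\mu$ whenever $\alpha$ splits a pair.

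These gates leave all positions unchanged and send

$$\hat P_a\mapsto\hat P_a'=\hat P_a+\sum_cL_{ac}\hat Q_c,$$

where $L_{ac}$ is the sum of the $\lambda_j$ on the pair $\{a,c\}$. Suppose that $a=a_j\in\alpha$ and $b=b_j\notin\alpha$, and put

$$\xi=\hat P'_a-\sum_{c\in\alpha}L_{ac}\hat Q_c,\qquad\eta=\sum_{c\notin\alpha}L_{ac}\hat Q_c .$$

Then $\xi$ is a linear combination of output quadratures in $\alpha$, $\eta$ is one in $\bar\alpha$, and $\xi-\eta=\hat P_a$.

Let $\Delta$ denote twice the variance, so that $\Delta(\xi-\eta)=\delta_a$. Since $[\eta,\hat P_b]=iL_{ab}$, the uncertainty relation gives

$$\Delta(\eta)\ge L_{ab}^2/\delta_b\ge\lambda_j^2/\delta_b .$$

Let $\Gamma'$ be the output CM. Put $K=(\Gamma'_\alpha)^{-1/2}\Gamma'_{\alpha\bar\alpha}(\Gamma'_{\bar\alpha})^{-1/2}$ and $r=\|K\|<1$. Then

$$1-\mathcal M_\sigma(\alpha)=\det(I-KK^T)\le1-r^2.$$

The correlation coefficient of $\xi$ and $\eta$ is at most $r$ in absolute value. Therefore

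$$\delta_a\ge\Delta(\xi)+\Delta(\eta)-2r\sqrt{\Delta(\xi)\Delta(\eta)}\ge(1-r^2)\Delta(\eta).$$

Combining the last three bounds gives $1-\mathcal M_\sigma(\alpha)\le\delta_a\delta_b/\lambda_j^2\le1-\mu$. ∎

### Proof of Theorem 4.2

It suffices to treat two sources. By Proposition 2, the cuts that do not split the pair have minimum $m$.

By (P2), $q_\rho\ge m$ on every set other than $\emptyset$, $X_1$, $X_2$ and $X$. Also $|t|+|1-t|\ge1$. Hence (11) gives $q_\sigma(\alpha)\ge m$ for a splitting cut unless $\alpha=X_1$ or $\alpha^*=X_2$. Only two cuts remain:

$$\alpha_u=X_1,\qquad\alpha_v=\{a\}\cup(X_2\setminus\{b\}).$$

Let $\Gamma_1,\Gamma_2$ be the source CMs. Applying (12) to $\alpha_u$ and its complement gives

$$\begin{aligned}
\det\Gamma'_{X_1}&=\frac{\det\Gamma_1}{\det W_a}\det(S_{11}W_aS_{11}^T+S_{12}V_bS_{12}^T),\\
\det\Gamma'_{X_2}&=\frac{\det\Gamma_2}{\det W_b}\det(S_{21}V_aS_{21}^T+S_{22}W_bS_{22}^T).
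\end{aligned}$$

Thus $q_\sigma(\alpha_u)=u$. In the same way, $q_\sigma(\alpha_v)=v$. This proves (7). The value $m$ is attainable: for $t=\frac12$, (11) and the arithmetic–geometric mean inequality give (13) with $f=\ln q$. The optimality criterion follows.

For pure sources, $\Gamma^{-1}=\Omega^T\Gamma\Omega$ gives $W_a=V_a/\det V_a$. Write $V_a=\gamma_aK_a$ and $V_b=\gamma_bK_b$ with $\det K_a=\det K_b=1$. Then (P5) and (12) yield

$$u^2=\det(Y_a+\kappa Y_b),\qquad v^2=\det(\kappa Y_a+Y_b),\tag{14}$$

where $Y_a=S_{11}K_aS_{11}^T$ and $Y_b=S_{12}K_bS_{12}^T$. Taking $K_a=K_b=I$ gives (8). ∎

### Proof of Theorem 4.3

Each of the sets $\alpha_u^*$ and $\alpha_v$ divides both sources, so $q_\rho\ge m^2$ on them. By (11),

$$u\ge|t|+|1-t|m^2,\qquad v\ge|t|m^2+|1-t|.\tag{15}$$

Together with (7), this gives the lower bound in (9).

For sharpness, take two two-mode squeezed vacua with $\gamma=m$. One-mode Gaussian unitaries, which do not change $g$, turn $K_a$ and $K_b$ into arbitrary positive matrices of determinant 1.

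If $t\ne0$, choose $K_a=|t|S_{11}^{-1}S_{11}^{-T}$, so that $Y_a=|t|I$. If $t=0$, then $S_{11}=xy^T$ for some vectors $x,y$. In that case $Y_a=(y^TK_ay)xx^T$ can be made arbitrarily close to $0=|t|I$. Likewise, $Y_b$ can be made equal or arbitrarily close to $|1-t|I$. By (14), both bounds in (15) are approached. This proves (9).

The gate is therefore universal exactly when $T+\tau m^2\ge m$ for all $m\ge1$. If $4T\tau\ge1$, this follows from $T+\tau m^2\ge2\sqrt{T\tau}\,m$. If $0<4T\tau<1$, it fails at $m=\sqrt{T/\tau}$. If $\tau=0$, then $T=1$ and it fails for every $m>1$. ∎

### Proof of Theorem 4.4

The upper bounds for arbitrary unitaries follow from the first statement of Proposition 2. Only the splitting cuts need to be examined.

**Part (a) for $0<p<2$, $p\neq1$.** Put $h(\nu)=\ln F_p(\nu)/(p-1)$. We first derive the integral representation that we need (compare [8, 9]). With $\zeta=(z-1)/(z+1)$ and principal powers,

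$$h'(z)=\frac p{p-1}\,\frac{1-\zeta^{p-1}}{(z+1)(1-\zeta^p)}.$$

For $z\notin[-1,1]$ we have $\zeta\notin(-\infty,0]\cup\{1\}$, and so $\zeta^p\ne1$ because $p<2$. Hence $h'$ is analytic off $[-1,1]$. It is odd, behaves as $1/z$ at infinity, and is $O(|z\mp1|^{\min\{p-1,0\}})$ near $\pm1$.

Shrinking a contour onto $[-1,1]$ in Cauchy's formula gives

$$h'(z)=\int_{-1}^1\frac{w(x)}{z-x}\,dx,\qquad w(x)=-\frac1\pi\,\mathrm{Im}\,h'(x+i0).$$

On the upper side of the interval, $\zeta=e^{i\pi}(1-x)/(1+x)$. This yields

$$w(x)=\frac{2p\sin\pi p}{\pi(1-p)}\;\frac{(1-x^2)^{p-1}}{\big|(1+x)^p-e^{i\pi p}(1-x)^p\big|^2},$$

which is even and positive. Integrating from $h(1)=0$, we get

$$h(\nu)=\int_0^1w(x)\ln\frac{\nu^2-x^2}{1-x^2}\,dx .$$

By Williamson's theorem, $\det(\Gamma+ix\Omega)_\alpha=\prod_k(\nu_k^2-x^2)$. Hence

$$H_p(\rho_\alpha)=\int_0^1w(x)\ln\frac{\det(\Gamma+ix\Omega)_\alpha}{(1-x^2)^{|\alpha|}}\,dx.\tag{16}$$

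For $0\le x<1$, the matrix $G=\Gamma+ix\Omega$ is positive definite and block diagonal over the sources. Moreover, $SGS^T=\Gamma'+ix\Omega$. With $t=\frac12$, (10) gives

$$\det G'_\alpha\ge\sqrt{\det G_\alpha\det G_{\alpha^*}}.$$

Since $|\alpha|=|\alpha^*|$, inserting this in (16) proves (13). Proposition 2 finishes this case.

**Part (a) for $2\le p<\infty$.** Here we argue directly, without (13). The function $F=F_p$ increases on $[1,\infty)$ from 1 to $\infty$. We claim that

$$\nu^{p/2}\le F(\nu)\le\Big(\frac{1+\nu^2}2\Big)^{p/2},\qquad F(\nu_1)F(\nu_2)\le F(\nu_1\nu_2).\tag{17}$$

Put $x=(\nu+1)/2$ and $y=(\nu-1)/2$. The first bound is $(x^2-y^2)^{p/2}\le x^p-y^p$, which holds because $p/2\ge1$. The second follows from $F\le x^p$ and $x^2\le(1+\nu^2)/2$.

For the third, we may assume $\nu_1,\nu_2>1$. Define

$$J(c,d)=(c+d)^p-c^p-d^p=p(p-1)\,cd\int_0^1\!\!\int_0^1(c\xi+d\eta)^{p-2}\,d\xi\,d\eta .$$

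With $x_i=(\nu_i+1)/2$ and $y_i=(\nu_i-1)/2$, expansion gives

$$F(\nu_1\nu_2)-F(\nu_1)F(\nu_2)=J(x_1x_2,y_1y_2)-J(x_1y_2,y_1x_2).$$

For $c=ke^\theta$ and $d=ke^{-\theta}$, the integrand is log-convex in $\theta$. So $J$ is convex and even in $\theta$, and hence nondecreasing in $|\theta|$. The two pairs of arguments above have the same product, and $x_1x_2$ is the largest of the four numbers. This proves (17).

By (2), (P5) and (17), every cut of a pure Gaussian state satisfies

$$q^{p/2}\le e^{(p-1)H_p}\le F(q).\tag{18}$$

Let $e_0=\min\{e_1,e_2\}$, and define $m_0\ge1$ by $F(m_0)=\exp[(p-1)e_0]$. By (18), every cut of either source has $q\ge m_0$. Inequality (11) reads

$$q_\sigma(\alpha)\ge\tfrac12\big[q_{\rho_1}(B)q_{\rho_2}(C)+q_{\rho_1}(A)q_{\rho_2}(D)\big].\tag{19}$$

Each factor is at least $m_0$ if its set is nonempty, and equals 1 otherwise.

*Case 1: $B$ and $C$ are both nonempty, or $A$ and $D$ are both nonempty.* Then $q_\sigma(\alpha)\ge(1+m_0^2)/2$. By (18) and (17),

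$$e^{(p-1)H_p(\sigma_\alpha)}\ge\Big(\frac{1+m_0^2}2\Big)^{p/2}\ge F(m_0).$$

*Case 2: otherwise.* Since $A\cup B$ and $C\cup D$ are nonempty, either $A=C=\emptyset$ or $B=D=\emptyset$. One side of the cut is then a single mode. Its symplectic eigenvalue is $q_\sigma(\alpha)$, which is at least $m_0$ by (19). Hence

$$e^{(p-1)H_p(\sigma_\alpha)}=F(q_\sigma(\alpha))\ge F(m_0).$$

In both cases $H_p(\sigma_\alpha)\ge e_0$, as required.

The orders $p=1$ and $p=\infty$ follow by taking limits, because there are finitely many cuts. This proves (a).

**Part (b).** Finite mean energy makes all entropies finite, and it is preserved by the beam splitter. Take $M=A\cup C$. Independence of the sources gives $I(a:b|M)=0$. Apply the arithmetic–geometric mean inequality to (3), take logarithms and add $H(M)$. This gives

$$H(\sigma_\alpha)\ge\tfrac12\big[H(\rho_\alpha)+H(\rho_{\alpha^*})\big].$$

The second output of the beam splitter is the first output after a phase flip of $a$, which changes no entropy. So the same inequality holds for the complements of the three sets. Adding the two inequalities and subtracting $H(\sigma)=H(\rho)$ gives (13) for the mutual information.

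**Part (c).** Let $\Lambda_A,\Lambda_B,\Lambda_C,\Lambda_D$ be the largest eigenvalues of the corresponding input marginals, with value 1 for an empty set. Let $\Lambda$ be the largest eigenvalue of $\sigma_\alpha$.

Use positions $x,y$ for the modes $a,b$, and orthonormal bases indexed by $i,j,k,l$ for $A,B,C,D$. The sources have wave functions $\phi_{ij}(x)$ and $\psi_{kl}(y)$. The squeezer acts as the area-preserving change of variables

$$x'=\sqrt t\,x+\sqrt{t-1}\,y,\qquad y'=\sqrt{t-1}\,x+\sqrt t\,y .$$

By the Schmidt decomposition, $\Lambda$ is the supremum of $|O|^2$ over unit vectors $\chi$ on $\alpha$ and $\vartheta$ on $\bar\alpha$, where

$$O=\iint\sum_{ijkl}\overline{\chi_{ik}(x')}\;\overline{\vartheta_{jl}(y')}\,\phi_{ij}(x)\psi_{kl}(y)\,dx\,dy .$$

Write $O=\iint\sum_{il}R_{il}N_{il}\,dx\,dy$, with

$$R_{il}=\sum_k\overline{\chi_{ik}(x')}\psi_{kl}(y),\qquad N_{il}=\sum_j\overline{\vartheta_{jl}(y')}\phi_{ij}(x).$$

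Changing variables to $(x',y)$ gives

$$\iint\sum_{il}|R_{il}|^2\,dx\,dy=t^{-1/2}\langle\chi|I\otimes\rho_C|\chi\rangle\le t^{-1/2}\Lambda_C .$$

Changing variables to $(x,y')$ bounds the corresponding integral of $N$ by $t^{-1/2}\Lambda_B$. The Cauchy–Schwarz inequality now gives

$$\Lambda\le\Lambda_B\Lambda_C/t .$$

Alternatively, contract $\chi$ with $\phi$ over $i$, and $\vartheta$ with $\psi$ over $l$. The variables $(x,x')$ and $(y',y)$ each have Jacobian $\sqrt{t-1}$, so

$$\Lambda\le\Lambda_A\Lambda_D/(t-1).$$

For $t\ge(1+\sqrt5)/2$ we have $t(t-1)\ge1$. Hence $\Lambda^2\le(\Lambda_B\Lambda_C)(\Lambda_A\Lambda_D)$. By purity, the two brackets are the largest eigenvalues of $\rho_\alpha$ and $\rho_{\alpha^*}$. This is (13) for $H_\infty$. ∎

### Proof of Proposition 4.5

The $2s$ modes form a cycle whose edges are alternately sources and gates. Every cut splits a positive even number of these edges.

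(a) A cut in $\mathcal C$ splits at least two sources, and the cut $\{a_j,b_j\}$ splits exactly two. By Theorem 4.1, the largest value of $g$ is $\gamma^2$.

(b) After a gate, its two modes have joint CM $\gamma SS^T$. The global output is pure. So optimality requires $\frac12\mathrm{tr}V\ge\sqrt{\det V}\ge\gamma^2$ for each of the two one-mode CMs $V$. Adding the two conditions gives $\gamma\,\mathrm{tr}(SS^T)\ge4\gamma^2$.

(c) These gates have $|t|+|1-t|=\gamma$. We must show that $q\ge\gamma^2$ on every cut $\alpha$ that splits a gate.

Suppose that $\alpha$ splits exactly one gate. The gates act on disjoint pairs, so by (P3) the others can be omitted. Both $\alpha$ and $\alpha^*$ split an odd number of sources, and thus have $q_\rho\ge\gamma$. Inequality (11) gives $q_\sigma(\alpha)\ge\gamma^2$.

Suppose that $\alpha$ splits at least two gates. Keep only the four modes of two such gates, which cannot increase $q$ by (P4). Since $s\ge3$, the two gates share at most one source. Applied one after the other, each therefore joins two independent parts of the remaining state. By (11) and (P1), after the first gate every cut splitting it has $q\ge\gamma$. Exchanging the modes of the second gate leaves the first gate split. A second use of (11) then gives $q\ge\gamma^2$. ∎
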